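\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\red}{red}

\title{Regular models of hyperelliptic curves via monomial blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
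\subjclass[2020]{11G20 (Primary), 14H25, 14M25 (Secondary)}
\keywords{Hyperelliptic curves, regular models, MacLane clusters}

\begin{document}

\begin{abstract}
Let $K$ be a complete discretely valued field whose residue field, perfect or not, has characteristic different from $2$. Muselli described a regular model with strict normal crossings of every hyperelliptic curve over $K$ in terms of MacLane clusters. We give a short, self-contained proof of this description. It needs neither the theory of key polynomials nor an ambient toric scheme, and one local computation proves regularity at all points.
\end{abstract}

\maketitle

\section{Introduction}

Away from residue characteristic $2$, a theorem of Muselli \cite{Mus} gives closed formulas for the special fibre of a regular model of a hyperelliptic curve, however wildly its branch points are ramified. The purpose of this paper is to prove that theorem by elementary means.

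\subsection{Overview}
Let $K$ be a complete discretely valued field with ring of integers $O_K$ and uniformiser $\pi$. A \emph{model} of a smooth projective curve over $K$ will be a normal, flat, projective $O_K$-scheme with that curve as generic fibre. A regular model has \emph{strict normal crossings} (SNC) if, in the local ring of each closed point, $\pi$ is a unit times a monomial in two regular parameters. In brief, the theorem says:

\emph{In residue characteristic different from $2$, a hyperelliptic curve $y^2=f(x)$ has an explicit regular SNC model whose special fibre can be read off from the MacLane clusters of $f$.}

The proof in \cite{Mus} develops clusters on top of MacLane's theory of inductive valuations. It embeds the curve in a toric scheme whose dimension grows with the number of clusters, computes equations for the closure, and proves properness by counting points. We replace these steps by three observations.
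\begin{itemize}[leftmargin=0.8cm]
\item Discoids are the balls of an ultrametric. This yields all the combinatorics of clusters that we need (\S\ref{sec:clusters}).
\item In a suitable local ring, a $\phi$-adic expansion is a sum of monomials with unit coefficients, and this property survives monomial blow-ups. This one inductive step takes the place of MacLane's theory (\S\ref{sec:charts}).
\item After finitely many such blow-ups of a model of $\PP^1$, the polynomial $f$ is a unit times a monomial at every closed point. The normalisation in the double cover is automatically proper, and a basis of a rank $2$ lattice gives its regular parameters (\S\ref{sec:model}).
\end{itemize}
We use only textbook facts on valued fields, integral extensions and blow-ups. Among them are that normalisations are finite, since $O_K$ is excellent, and that a model has dimension $2$ at its closed points \cite[Chapter 8]{Liu}.

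\subsection{Main result}
Let $k$ be the residue field of $K$, with $\operatorname{char}k\ne2$. Let $v_K$ be the valuation of an algebraic closure $\bar K$ with $v_K(\pi)=1$. Let $C/K$ be the smooth projective curve $y^2=f(x)$, where $f\in K[x]$ is separable of degree at least $3$, with set of roots $\fR\subset\bar K$. The leading coefficient of a polynomial $g$ is written $c_g$. The following notions are those of \cite{Mus}; see also Remark \ref{rem:compare}.

\begin{defn}
A \emph{discoid} is a set
\[D=D(g,\lambda)=\{\alpha\in\bar K: v_K(g(\alpha))\ge\lambda\},\]
with $g\in K[x]$ monic irreducible and $\lambda\in\Q\cup\{\infty\}$. If $g$ has the least possible degree, we call $g$ a \emph{centre}, $\deg g$ the \emph{degree} and $\lambda$ the \emph{radius} of $D$. For $F\in K[x]$ put $v_D(F)=\inf_{\alpha\in D}v_K(F(\alpha))$.
\end{defn}

\begin{defn}
A \emph{(MacLane) cluster} is a discoid $D$ that meets $\fR$, such that every discoid $D'\subsetneq D$ with $D'\cap\fR=D\cap\fR$ has larger degree. We refer to it by the letter $v=v_D$, and write $D_v$, $d_v$, $\lambda_v$ for the discoid, its degree and its radius. Put $\fs_v=D_v\cap\fR$.

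The maximal clusters $w$ strictly inside $v$ are its \emph{children}, written $w<v$. The cluster $v$ is \emph{proper} if $|\fs_v|>d_v$, and $\Sigma$ is the set of proper clusters. We call $v\in\Sigma$ \emph{degree-minimal} if none of its proper children has degree $d_v$.
\end{defn}

In the rest of this subsection $k$ is algebraically closed, and we set $\epsilon_v=d_v$ and $f_v=1$. For general $k$ these two numbers are defined in \S\ref{sec:main}.

\begin{defn}\label{defn:quantities}
To $v\in\Sigma$ attach the following numbers.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|}
\hline
$b_v$, $e_v$ & the denominator of $\epsilon_v\lambda_v$, and $e_v=b_v\epsilon_v$\\
$\ell_v$ & the integer with $0\le\ell_v<b_v$ and $\ell_v\epsilon_v\lambda_v\equiv1/b_v \bmod \Z$\\
$\nu_v$, $i_v$ & $\nu_v=v(f)$ and $i_v=|\fs_v|/d_v$\\
$n_v$, $m_v$ & $n_v=\gcd(2,e_v\nu_v)$ and $m_v=2e_v/n_v$\\
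$p_v$, $s_v$ & $p_v=\gcd(2,i_v)$ and $s_v=\frac12(i_v\lambda_v+p_v\lambda_v-\nu_v)$\\
$\gamma_v$ & $2$ if $i_v$ is even and $\epsilon_v(\nu_v-i_v\lambda_v)$ is odd; else $1$\\
$\delta_v$ & $1$ if $v$ is degree-minimal; else $0$\\
$p_v^0$ & $1$ if $\delta_v=1$ and some $r\in\fs_v$ has degree $d_v$ over $K$; else $2$\\
$s_v^0$ & $\lambda_v-\nu_v/2$\\
$\gamma_v^0$ & $2$ if $p_v^0=2$ and $\epsilon_v\nu_v$ is an odd integer; else $1$\\
$c_v^0$ & $0$ if $(2-p_v^0)/b_v-\ell_v\nu_v\epsilon_v\in2\Z$; else $1$\\
\hline
\end{tabular}
\end{center}
With $w$ running over the proper children of $v$, put
\[N_v=\frac{|\fs_v|-\sum_w|\fs_w|-(2-p_v^0)d_v}{b_vd_v},\qquad
\tilde v=\Big\{w:\frac{f_v|\fs_w|}{f_wb_vd_v}-\ell_v\nu_v\epsilon_w\notin2\Z\Big\},\]
and $u_v=N_v+\sum_{w\in\tilde v}f_w/f_v+\delta_vc_v^0$. Let $g(v)=\max\{\lfloor(u_v-1)/2\rfloor,0\}$ if $n_v=2$, and $g(v)=0$ if $n_v=1$.
\end{defn}

\begin{nt}\label{nt:chains}
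Given an integer $q>0$ and rationals $a>a'$, take a shortest sequence of fractions with positive denominators
\[qa=\frac{n_0}{d_0}>\frac{n_1}{d_1}>\dots>\frac{n_{J+1}}{d_{J+1}}=qa',\qquad n_jd_{j+1}-n_{j+1}d_j=1.\]
(Farey sequences show that one exists.) Then $\PP^1(q,a,a')$ is a chain of $J$ projective lines with multiplicities $qd_1,\dots,qd_J$. It has a marked point $0$ on the first line and $\infty$ on the last, and it is a single point if $J=0$. We abbreviate $\PP^1(q,a,\lfloor qa-1\rfloor/q)$ to $\PP^1(q,a)$. A chain attached only at $0$ is \emph{open-ended}.
\end{nt}

\begin{thm}[Muselli]\label{thm:intro}
Let $k$ be algebraically closed. The scheme $\cC$ built in \S\ref{sec:model} is a regular SNC model of $C$. Its special fibre is made of the following pieces, for $v\in\Sigma$.
\begin{enumerate}[label=(\arabic*),leftmargin=1cm]
\item A smooth curve $\Gamma_v$ of multiplicity $m_v$. If $n_v=2$ and $u_v=0$, it consists of two disjoint lines $\Gamma_v^-$, $\Gamma_v^+$. Otherwise it is connected of genus $g(v)$, and we put $\Gamma_v^\pm=\Gamma_v$.
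\item If $n_v=1$: $N_v$ open-ended lines of multiplicity $e_v$ attached to $\Gamma_v$.
\item If $v<w$: $p_v/\gamma_v$ chains $\PP^1\big(d_v\gamma_v,s_v,s_v-\frac{p_v}2(\lambda_v-\frac{d_v}{d_w}\lambda_w)\big)$ from $\Gamma_v$ to $\Gamma_w$.
\item If $\delta_v=1$: $p_v^0/\gamma_v^0$ open-ended chains $\PP^1(d_v\gamma_v^0,-s_v^0)$ from $\Gamma_v$.
\item If $v$ is maximal: $p_v/\gamma_v$ open-ended chains $\PP^1(d_v\gamma_v,s_v)$ from $\Gamma_v$.
\end{enumerate}
In each of (3)--(5) the first chain is attached to the curves with sign $-$, and the second, if there is one, to those with sign $+$.
\end{thm}

Theorem \ref{thm:main} is the full statement. It allows any $k$ of characteristic not $2$ and gives equations for the components.

\subsection{Example}
Take the curve of \cite[\S1.3]{Mus}, with $f=(x^2-p)^3-p^5$, over the completed maximal unramified extension of $\Q_p$, $p$ odd. Its proper clusters are $D(x,\frac12)$ and $D(x^2-p,\frac53)$. Our construction starts from a model of $\PP^1$ with two components, given by $D(x,0)$ and $D(x,\frac12)$. All roots of $f$ reduce to the point $x^2/p=1$ of the second. One monomial blow-up there, in the parameters $x$ and $(x^2-p)/x^2$, adds four more components. The double cover has the following lines above the component of $D=D(\phi,\lambda)$.
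\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|cc|cccc|}
\hline
$\phi$ & \multicolumn{2}{c|}{$x$} & \multicolumn{4}{c|}{$x^2-p$}\\
\hline
$\lambda$ & $0$ & $1/2$ & $3/2$ & $5/3$ & $7/4$ & $2$\\
$v_D(f)$ & $0$ & $3$ & $9/2$ & $5$ & $5$ & $5$\\
number of lines & $2$ & $1$ & $1$ & $1$ & $2$ & $2$\\
multiplicity & $1$ & $2$ & $4$ & $6$ & $4$ & $2$\\
\hline
\end{tabular}
\end{center}
Lines meet only if they lie in adjacent columns. This is the special fibre found in \cite{Mus}.

\subsection{Related works of other authors}
The theorem, the notion of MacLane cluster and the rule for choosing centres are due to Muselli \cite{Mus}. Earlier descriptions cover semistable curves \cite{D2M2}, curves with tame reduction \cite{FN}, $\Delta_v$-regular curves \cite{Dok} and almost rational cluster pictures \cite{Mus1}. The chains of Notation \ref{nt:chains} are Hirzebruch--Jung chains, in the form used in \cite{Dok}.

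Normalising a well-chosen model of the base is Jung's method; see \cite{LL} for arithmetic surfaces. Building on \cite{Rut} and \cite{OW}, Kunzweiler and Wewers \cite{KW} use it to obtain models of superelliptic curves with rational singularities.

The work closest to ours is that of Obus and Srinivasan \cite{OS}. They too obtain a regular model by normalising an explicit, possibly singular, model of $\PP^1$. They treat all cyclic covers of degree prime to $\operatorname{char}k$ and find the minimal normal crossings model, neither of which we attempt. On the other hand they assume $k$ perfect, rely on MacLane's theory and on intersection theory on normal surfaces, and do not write out the special fibre of the cover in general.

Our tools also have precedents. Iterated toric modifications are a standard way to resolve plane curve singularities \cite{AO,GGP}, and Lemma \ref{lem:ultra} is the analogue of P\l oski's inequality for plane branches \cite{Plo}. Discoids come from \cite{Rut}, and key polynomials are studied through balls in \cite{NNP}. The valuations, residual polynomials and lifts of \S\ref{sec:charts} are those of MacLane \cite{Mac}, normalised as in \cite{FGMN,Mus}; we reprove the little we need. Proposition \ref{prop:regular} is a hands-on case of the resolution of toric singularities \cite{Kat}. Our contribution is the short route from these ideas to the full theorem.

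\section{MacLane clusters}\label{sec:clusters}

For $\alpha\in\bar K$ let $F_\alpha$ be its minimal polynomial over $K$, and call $\deg F_\alpha$ the degree of $\alpha$. Roots are always counted with multiplicity. Put
\[\pr\alpha\beta=v_K(F_\alpha(\beta))/\deg F_\alpha.\]
For every non-zero $g\in K[x]$ we then have
\begin{equation}\label{eq:value}
v_K(g(\alpha))=v_K(c_g)+\sum_{g(r)=0}\pr r\alpha .
\end{equation}

\begin{lem}\label{lem:ultra}
We have $\pr\alpha\beta=\pr\beta\alpha$ and $\pr\alpha\omega\ge\min\{\pr\alpha\beta,\pr\beta\omega\}$.
\end{lem}
\begin{proof}
As $v_K$ is invariant under $\operatorname{Aut}(\bar K/K)$, the number $\pr\alpha\beta$ is the mean of $v_K(\alpha'-\beta')$ over the roots $\alpha'$ of $F_\alpha$ and $\beta'$ of $F_\beta$. So it is symmetric. Replace $\alpha$ and $\omega$ by their conjugates closest to $\beta$. By symmetry assume $v_K(\alpha-\beta)\le v_K(\omega-\beta)$. Then every root $\alpha'$ of $F_\alpha$ satisfies $v_K(\alpha'-\omega)\ge v_K(\alpha'-\beta)$. Averaging gives $\pr\alpha\omega\ge\pr\alpha\beta$.
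\end{proof}

Thus $D=D(g,\lambda)$ is the ultrametric ball $\{\alpha:\pr\theta\alpha\ge\rho\}$, where $\theta$ is a root of $g$ and $\rho=\lambda/\deg g$. Since $g:\bar K\to\bar K$ is onto, $\rho$ is the minimum of $\pr\cdot\cdot$ on $D\times D$; we call it the \emph{level} of $D$. Any point of $D$ can play the role of $\theta$. Hence two discoids are disjoint or nested, the centres of $D$ are the minimal polynomials of its points of least degree, and its radius is $\rho\deg D$. If $\rho<\infty$, then $D$ is partitioned into the open balls $\{\alpha:\pr\beta\alpha>\rho\}$, $\beta\in D$, which we call its \emph{directions}. Each discoid strictly inside $D$ lies in one direction.

A cluster $v$ is determined by $\fs_v$ and $d_v$, and $d_v\le|\fs_v|$ because $f$ is separable. So there are finitely many clusters. If $d_v=|\fs_v|$, then $\fs_v$ is one Galois orbit and is itself a discoid of degree $d_v$, so $D_v=\fs_v$. It follows that $v$ is proper if and only if $\lambda_v<\infty$.

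\begin{lem}\label{lem:top}
Let $\Omega$ be $\bar K$ or a direction of a discoid, and let $d$ be the least degree of its points. If $\ft=\Omega\cap\fR$ is non-empty, then $\Omega$ contains a largest cluster $w$, and $\fs_w=\ft$, $d_w=d$.
\end{lem}
\begin{proof}
The discoids of degree $d$ between $\ft$ and $\Omega$ are nested. We claim that there is a smallest one. If $|\ft|=d$, it is $\ft$. Suppose $|\ft|>d$ and put $\lambda(g)=\min_{r\in\ft}v_K(g(r))$. For $\theta\in\Omega$ of degree $d$, the discoid $D(F_\theta,\lambda(F_\theta))$ is in our family, and every member contains one of this form. Now $\lambda$ defines a norm on the finite-dimensional space $K[x]/\prod_{r\in\ft}(x-r)$. The monic polynomials of degree $d$ form an affine subspace missing $0$, which is closed since $K$ is complete. So the numbers $\lambda(F_\theta)$ are bounded above. They lie in a discrete group, so one is largest, and the claim follows.

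The smallest member $D$ is a cluster, by minimality. Any cluster $D'\subseteq\Omega$ meets $D$. It cannot strictly contain $D$, for then $D'\cap\fR=D\cap\fR$ and $\deg D\le\deg D'$.
\end{proof}

In particular there is a unique maximal cluster. It has degree $1$ and is proper. Moreover, the children of $v\in\Sigma$ correspond to the directions of $D_v$ that meet $\fR$.

\begin{defn}\label{defn:centres}
Choose a centre $\phi_v$ of each cluster, starting with the smallest clusters. If $v$ has children of degree $d_v$, select one of them, proper if possible. Call it the \emph{heir} of $v$ and give $v$ the same centre. Otherwise take any centre.
\end{defn}

For $v\in\Sigma$, apply Lemma \ref{lem:top} to the direction of $D_v$ containing the roots of $\phi_v$. This gives
\begin{equation}\label{eq:heir}
\{r\in\fR:v_K(\phi_v(r))>\lambda_v\}=
\begin{cases}\fs_w&\text{if $v$ has an heir $w$,}\\ \varnothing&\text{otherwise.}\end{cases}
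\end{equation}
By the same lemma, a root in $\fs_v$ of degree $d_v$ lies in a child of degree $d_v$. So for degree-minimal $v$ the following are equivalent: $p_v^0=1$; $v$ has an heir; $\phi_v\mid f$.

\section{Charts and residual polynomials}\label{sec:charts}

\begin{defn}
Let $A\subset K(x)$ be a local ring dominating $O_K$, with residue field $\kappa$ finite over $k$. Let $t\in A$ satisfy $\pi\in A^\times t^\epsilon$ for an integer $\epsilon\ge1$. Let $\phi\in K[x]$ be monic of degree $d=\epsilon[\kappa:k]$, let $\mu\in\frac1\epsilon\Z\cup\{-\infty\}$, and put
\[\Omega=\{\alpha\in\bar K:v_K(\phi(\alpha))>\mu\}.\]
We call $(A,t,\phi,\mu)$ a \emph{chart} with \emph{domain} $\Omega$ if:
\begin{enumerate}[label=(C\arabic*),leftmargin=1.2cm]
\item either $\mu=-\infty$ and $(A,t)=(O_K,\pi)$, or $\mu$ is finite and $A$ is regular of dimension $2$ with maximal ideal $(t,\phi/t^{\epsilon\mu})$;
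\item evaluation at any $\alpha\in\Omega$ is a well-defined local homomorphism $A\to O_{\bar K}$;
\item every $g\in K[x]$ without roots in $\Omega$ lies in $A^\times t^c$ for some $c\in\Z$.
\end{enumerate}
In (C3) we write $\ord g=c$, and $\ac g\in\kappa^\times$ for the residue of $g/t^c$. A \emph{monomial} is an element $t^c\phi^i$ with $c,i\in\Z$.
\end{defn}

For instance, $(O_K,\pi,\phi,-\infty)$ is a chart for any monic linear $\phi$. For the rest of the section fix a chart and a root $\theta$ of $\phi$.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item All points of $\Omega$ have degree at least $d$. So $\phi$ is irreducible, $\Omega$ is $\bar K$ or a direction, and non-zero polynomials of degree $<d$ have no roots in $\Omega$.
\item The pair $(\ord g,\ac g)$ depends only on $g\bmod\phi$. Every pair in $\Z\times\kappa^\times$ is attained by a polynomial of degree $<d$.
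\item If $\theta'\in\Omega$ has degree $d$, then $(A,t,F_{\theta'},\mu)$ is also a chart with domain $\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) This uses only (C2). For $\alpha\in\Omega$ we have $v_K(t(\alpha))=1/\epsilon$, and $\kappa$ embeds in the residue field of $K(\alpha)$. Hence $[K(\alpha):K]\ge\epsilon[\kappa:k]$.

(ii) For $u\in A^\times$, the value of $ut^c$ at $\theta$ determines $c$ and the residue of $u$, by (C2). Every element of $K(\theta)$ is the value of a polynomial of degree $<d$.

(iii) The domain is unchanged by Lemma \ref{lem:ultra}. If $F_{\theta'}\ne\phi$, evaluating at $\theta'$ gives $\ord(\phi-F_{\theta'})>\epsilon\mu$. So (C1) still holds.
\end{proof}

\subsection{Valuations}
Expand a non-zero $g\in K[x]$ as $\sum a_i\phi^i$ with $\deg a_i<d$, and omit the zero terms. By (C3), \emph{each term is a unit of $A$ times a monomial}. For rational $\lambda>\mu$ put
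\[v_\lambda(g)=\min_i\big(\ord(a_i)/\epsilon+i\lambda\big).\]
This is continuous in $\lambda$. The indices attaining the minimum are \emph{dominant} at $\lambda$.

\begin{lem}\label{lem:val}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item $v_\lambda(g)=v_K(c_g)+\frac1d\sum_{g(r)=0}\min\{\lambda,v_K(\phi(r))\}$.
\item $v_\lambda=v_{D(\phi,\lambda)}$. It extends to a valuation of $K(x)$, non-negative on $A$, with $v_\lambda(t^c\phi^i)=c/\epsilon+i\lambda$.
\item The least and the greatest dominant index at $\lambda$ are $1/d$ times the number of roots $r$ of $g$ with $v_K(\phi(r))>\lambda$ and with $v_K(\phi(r))\ge\lambda$, respectively.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\alpha$ with $v_K(\phi(\alpha))=\lambda$. For all but finitely many $\lambda$, the terms $a_i(\alpha)\phi(\alpha)^i$ have distinct valuations, and $\lambda/d\ne\pr r\theta$ for all roots $r$ of $g$. The first condition gives $v_K(g(\alpha))=v_\lambda(g)$. The second gives $\pr r\alpha=\min\{\lambda/d,\pr r\theta\}$. So \eqref{eq:value} proves (i) for these $\lambda$, and continuity proves it for all. Comparing right and left derivatives in (i) gives (iii).

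The expansion shows that $v_K(g(\alpha))\ge v_\lambda(g)$ on $D(\phi,\lambda)$, and this bound is approached as $v_K(\phi(\alpha))$ decreases to $\lambda$. So $v_\lambda=v_{D(\phi,\lambda)}$. It is multiplicative by (i), hence a valuation. For $0\ne a\in A$ and all but finitely many $\lambda$, we have $v_\lambda(a)=v_K(a(\alpha))\ge0$ by (C2). By continuity $v_\lambda(a)\ge0$ for all $\lambda$. In particular units have value $0$, so $v_\lambda(t)=1/\epsilon$.
\end{proof}

\subsection{Residual polynomials}
Fix a rational $\lambda>\mu$. Write $\epsilon\lambda=h/b$ in lowest terms with $b>0$, put $e=\epsilon b$, and choose integers with $\ell h+\ell'b=1$ and $0\le\ell<b$. Define
\[X=X_\lambda=\phi^bt^{-h},\quad\tau=\phi^\ell t^{\ell'},\qquad\text{so that}\qquad\phi=X^{\ell'}\tau^h,\quad t=X^{-\ell}\tau^b.\]
Then $v_\lambda(X)=0$ and $v_\lambda(\tau)=1/e$. Let $B=A[\tau,X^{\pm1}]\subset K(x)$.

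\begin{lem}\label{lem:B}
The ring $B/\tau B$ is the Laurent polynomial ring $\kappa[X^{\pm1}]$, and $B_{(\tau)}$ is the valuation ring of $v_\lambda$.
\end{lem}
\begin{proof}
By (C1) the maximal ideal of $A$ lies in $\tau B$, so $\kappa[X^{\pm1}]$ surjects onto $B/\tau B$. Consider a non-empty sum $\sum u_jX^j$ with $u_j\in A^\times$. For $\lambda'\ne\lambda$ its terms have the distinct values $jb(\lambda'-\lambda)$ under $v_{\lambda'}$. By continuity the sum has value $0$ under $v_\lambda$, whereas $v_\lambda>0$ on $\tau B$. Both claims follow.
\end{proof}

For non-zero $g\in K[x]$ the element $g/\tau^{ev_\lambda(g)}$ lies in $B$. Substituting for $\phi$ and $t$, we find that its class modulo $\tau$ is
\begin{equation}\label{eq:red}
\red_\lambda g=\sum_{i\text{ dominant}}\ac(a_i)\,X^{i/b-\ell\epsilon v_\lambda(g)}=X^{i^0/b-\ell\epsilon v_\lambda(g)}\cdot g|_\lambda ,
\end{equation}
where $i^0$ is the least dominant index. This defines the \emph{residual polynomial} $g|_\lambda\in\kappa[X]$, which has non-zero constant term. Since $\red_\lambda$ is multiplicative, so is $g\mapsto g|_\lambda$. Lemma \ref{lem:val}(iii) shows:
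\begin{equation}\label{eq:deg}
\begin{gathered}
\deg g|_\lambda=\tfrac1{bd}\,\#\{\text{roots $r$ of $g$ with }v_K(\phi(r))=\lambda\};\\
\text{if $g$ is monic with all roots in $D(\phi,\lambda)$, then $g|_\lambda$ is monic.}
\end{gathered}
\end{equation}

The next proposition is the inductive step. For a monic irreducible $P\ne X$ in $\kappa[X]$, let $A_P$ be the localisation of $B$ at the maximal ideal $(\tau,P)$. Its residue field is $\kappa_P=\kappa[X]/(P)$, and $\pi\in A_P^\times\tau^e$.

\begin{prop}\label{prop:step}
There is a chart $(A_P,\tau,\psi,\mu')$ with $\deg\psi=bd\deg P$ and $\mu'=\lambda\deg\psi/d$. As $P$ varies, its domain $\Omega_P$ runs once through the directions of $D(\phi,\lambda)$ not containing $\theta$. If $g\in K[x]$ is monic with all roots in $\Omega_P$, then $g|_\lambda=P^{\deg g/\deg\psi}$.
\end{prop}
\begin{proof}
Let $n=\deg P$ and $D=D(\phi,\lambda)$. By Lemma \ref{lem:basic}(ii) we can choose $a_j\in K[x]$ of degree $<d$ such that
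\[\psi:=\phi^{bn}+\sum_{j<n}a_j\phi^{bj}=t^{hn}\tilde P(X),\]
where $\tilde P$ has coefficients in $A$ and lifts $P$. Then $\deg\psi=bdn=e[\kappa_P:k]$, and $v_\lambda(\psi)=bn\lambda=\mu'$. The maximal ideal of $A_P$ is generated by $\tau$ and $\psi/\tau^{e\mu'}=X^{-\ell hn}\tilde P(X)$, and it strictly contains the non-zero prime $(\tau)$. This proves (C1).

Next we find the points $\alpha$ with $v_K(\psi(\alpha))>\mu'$. By Lemma \ref{lem:val}(i), the equality $v_\lambda(\psi)=\lambda\deg\psi/d$ forces all roots of $\psi$ into $D$. There are three cases.
\begin{itemize}[leftmargin=0.8cm]
\item If $v_K(\phi(\alpha))<\lambda$, then $v_K(\psi(\alpha))<\mu'$ by \eqref{eq:value}.
\item If $v_K(\phi(\alpha))>\lambda$, then $v_K(\psi(\alpha))=\mu'$, because $P(0)\ne0$.
\item If $v_K(\phi(\alpha))=\lambda$, evaluation at $\alpha$ maps $B$ to $O_{\bar K}$. The preimage of the maximal ideal contains $\tau$, and it is maximal because the residue field of $\bar K$ is algebraic over $k$. So it is $(\tau,P')$ for a unique $P'$, and $v_K(\psi(\alpha))>\mu'$ if and only if $P'=P$.
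\end{itemize}
This proves (C2), and shows that the sets $\Omega_P$ partition $\{\alpha:v_K(\phi(\alpha))=\lambda\}$. By Lemma \ref{lem:basic}(i), which needs only (C2), $\psi$ is irreducible. As $\mu'/\deg\psi=\lambda/d$, the set $\Omega_P$ is a direction of $D$.

Suppose $g$ has no roots in $\Omega_P$, and let $\alpha\in\Omega_P$. Then $\pr r\alpha=\min\{\lambda/d,\pr r\theta\}$ for each root $r$ of $g$, so $v_K(g(\alpha))=v_\lambda(g)$. By (C2) the element $g/\tau^{ev_\lambda(g)}$ of $B$ is a unit in $A_P$. This proves (C3), and shows that $P\nmid g|_\lambda$.

Finally, if all roots of $g$ lie in $\Omega_P$, the last paragraph shows that $g|_\lambda$ has no monic irreducible factor other than $P$. Now apply \eqref{eq:deg}.
\end{proof}

\section{Model construction}\label{sec:model}

\subsection{Blowing up a chart}
Fix a chart and a finite set $\Lambda$ of rationals greater than $\mu$, non-empty if $\mu=-\infty$. The functions $X_\lambda$ give a morphism $\Spec K(x)\to\prod_{\lambda\in\Lambda}\PP^1_A$, the product being over $A$. Let $Z(\Lambda)$ be the normalisation in $K(x)$ of the closure of its image.

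If $\mu=-\infty$, then $Z(\Lambda)$ is a model of $\PP^1_K$. If $\mu$ is finite, put $X_\mu=\phi/t^{\epsilon\mu}$. Then $X_\lambda=X_\mu^b/t^{h-b\epsilon\mu}$, so $Z(\Lambda)$ is the normalised blow-up of $\Spec A$ in the product of the ideals $(X_\mu^b,t^{h-b\epsilon\mu})$. These ideals are supported at the closed point. So if $A$ is the local ring of a closed point on a model of $\PP^1_K$, the blow-up extends to that model and changes nothing away from the point.

The set $\Lambda$ cuts $(\mu,\infty)$ into open intervals, which we call \emph{cells}. Set $X_{-\infty}=t$ and $X_\infty=t^{-1}$. A monomial $t^c\phi^i$ is \emph{positive} on the cell $\sigma=(\lambda_-,\lambda_+)$ if $c/\epsilon+i\lambda>0$ for all $\lambda\in\sigma$. Equivalently, some positive power of it is a non-empty product of copies of $X_{\lambda_-}$ and $X_{\lambda_+}^{-1}$.

Let $A_\sigma$ be the $A$-algebra generated by the positive monomials; it is of finite type by Gordan's lemma. Let $\fn_\sigma$ be the ideal they generate. It contains the maximal ideal of $A$ by (C1), and it is proper because $v_\lambda>0$ on it for $\lambda\in\sigma$. So $A_\sigma/\fn_\sigma=\kappa$. Let $T_\sigma$ be the localisation of $A_\sigma$ at $\fn_\sigma$.

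\begin{lem}\label{lem:points}
The fibre of $Z(\Lambda)$ over the closed point of $\Spec A$ is the disjoint union of the following sets.
\begin{enumerate}[label=(\alph*),leftmargin=1cm]
\item For each $\lambda\in\Lambda$, a curve $\Spec\kappa[X_\lambda^{\pm1}]$. The local rings of $Z(\Lambda)$ at its closed points are the rings $A_P$ of Proposition \ref{prop:step}.
\item For each cell $\sigma$, a finite set of closed points, the \emph{corners} of $\sigma$. Their local rings are the localisations of the integral closure of $T_\sigma$ at its maximal ideals.
\end{enumerate}
\end{lem}
\begin{proof}
For $\lambda<\lambda'$ we have $X_\lambda^{b'}=X_{\lambda'}^{b}\,t^{h'b-hb'}$, where $\epsilon\lambda'=h'/b'$ and $h'b>hb'$. So at a point where $t$ vanishes, the values of the $X_\lambda$ in $\PP^1$, listed by increasing $\lambda$, are as follows: some zeros, then at most one finite non-zero value, then poles.

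Suppose the values jump from $0$ to $\infty$ across the cell $\sigma$. Consider the open set on which the $X_\lambda$ to the left of $\sigma$, and the $X_\lambda^{-1}$ to its right, are regular. It is affine, and its ring is the integral closure in $K(x)$ of the $A$-algebra generated by these functions. This is also the integral closure of $A_\sigma$. The points in question are the primes above $\fn_\sigma$, which gives (b).

In the same way, the points where $X_\lambda$ is a unit lie in the spectrum of the integral closure of $A[X_\lambda^{\pm1}]$. Since $\tau^b=tX_\lambda^\ell$, this is the integral closure of $B$. But $B$ is regular, hence normal, along $\tau=0$. This gives (a).
\end{proof}

Let $E_\lambda$ be the closure of the curve in (a). If $\mu$ is finite, let $E_\mu$ be the strict transform of the divisor $t=0$ of $\Spec A$. These are all the components of the special fibre of $Z(\Lambda)$. By the first paragraph of the proof, which applies to $\mu$ too, $E_\lambda$ is the only one on which $X_\lambda$ is generically a unit. We keep the same names for their strict transforms.

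\subsection{The model}\label{subsec:model}
Call a chart \emph{adapted} if either $\Omega\cap\fR=\varnothing$, or $\phi=\phi_w$ for the largest cluster $w$ in $\Omega$. By Lemmas \ref{lem:top} and \ref{lem:basic}(iii), any chart becomes adapted after a change of $\phi$. We now choose $\Lambda$ for an adapted chart.

The proper clusters among $w$, its heir, the heir of its heir, and so on, are said to \emph{belong} to the chart; there may be none. They all have centre $\phi$. Their radii cut $(\mu,\infty)$ into open intervals, which we call \emph{segments}. By \eqref{eq:heir} and Lemma \ref{lem:top}, no segment contains a value $v_K(\phi(r))$ with $r\in\fR$. So by Lemma \ref{lem:val}(iii) a single term $a_i\phi^i$ of $f$ is dominant throughout each segment. On the segment just below $\lambda_v$ we have $i=i_v$. On the last segment $i=1$ if $\phi\mid f$, and $i=0$ otherwise.

Fix a segment and put $c=\ord a_i$, so that $v_\lambda(f)=c/\epsilon+i\lambda$ on it. Let $p=\gcd(2,i)$. Let $\gamma=2$ if $i$ is even and $c$ is odd, and $\gamma=1$ otherwise. Thus $p/\gamma=2$ if $c$ and $i$ are both even, and $p/\gamma=1$ otherwise. Put
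\[q=\epsilon\gamma,\qquad s(\lambda)=\tfrac12\big(p\lambda-c/\epsilon\big),\qquad Y=\Spec\kappa[z]/(z^{p/\gamma}-\ac a_i).\]
The scheme $Y$ is reduced, since $\operatorname{char}k\ne2$. Let $M$ be the group of affine functions of $\lambda$ generated by the values of $t$, $\phi$ and $y$, that is, by $1/\epsilon$, $\lambda$ and $\frac12(c/\epsilon+i\lambda)$. Then
\begin{equation}\label{eq:M}
M=\tfrac1q\Z\oplus s\Z .
\end{equation}
Indeed, $i+p$ is even, so $M$ is generated by $1/\epsilon$, $\lambda$ and $s$. If $i$ is odd, then $\lambda=2s+c/\epsilon$. If $i$ is even, then $\lambda=s+c/2\epsilon$.

Use the coordinate $\varsigma=-qs$ on the last segment and $\varsigma=qs$ on the others. It maps the segment onto an interval $(qa',qa)$ with $a$ finite. The \emph{chain of the segment} is $\PP^1(q,a,a')$, or $\PP^1(q,a)$ if $a'=-\infty$. Let $n_j/d_j$ be its fractions, as in Notation \ref{nt:chains}.

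\begin{defn}
The set $\Lambda$ of an adapted chart consists of the radii of the clusters that belong to it, together with the points $\varsigma=n_j/d_j$, $1\le j\le J$, of each segment.
\end{defn}

No integer lies strictly between consecutive fractions, since they differ by $1/d_jd_{j+1}$. So if $a'=-\infty$, then $n_J/d_J=\lfloor qa\rfloor/1$. In this case we reset $(n_{J+1},d_{J+1})=(-1,0)$, which keeps the determinant equal to $1$. Now each cell in the segment is defined, for some $0\le j\le J$, by the positivity of the two functions
\begin{equation}\label{eq:basis}
(n_j-d_j\varsigma)/q,\qquad(d_{j+1}\varsigma-n_{j+1})/q .
\end{equation}
By \eqref{eq:M} they form a basis of $M$. An element of $M$ is non-negative on the cell exactly when both of its coordinates in this basis are non-negative.

If $\Omega\cap\fR=\varnothing$, there is one segment, $i=0$, and $qs(\mu)=\gamma\epsilon\mu-\gamma c/2$ is an integer. So $\Lambda=\varnothing$ and $Z(\Lambda)=\Spec A$, whose closed point is the corner of the only cell.

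\begin{defn}\label{defn:model}
Start with the model $Z(\Lambda)$ of the adapted chart $(O_K,\pi,\phi,-\infty)$. Each closed point of type (a) in Lemma \ref{lem:points} carries a chart, by Proposition \ref{prop:step}. Make it adapted, perform its blow-up $Z(\Lambda)$, and repeat with the new points of type (a). Let $\cX$ be the resulting model of $\PP^1_K$, and let $\cC$ be the normalisation of $\cX$ in the function field $K(C)$.
\end{defn}

A step is trivial unless $\Omega_P$ meets $\fR$. That happens exactly when $\lambda=\lambda_v$ for a cluster $v$ belonging to the previous chart, and $\Omega_P$ contains a child of $v$ other than its heir. So there are finitely many non-trivial steps, and each $v\in\Sigma$ belongs to exactly one of the charts used. By construction $\cC$ is a model of $C$, and \emph{every closed point of $\cX$ is a corner} for one of these charts.

\subsection{Regularity}

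\begin{prop}\label{prop:regular}
Let $\sigma=(\lambda_-,\lambda_+)$ be a cell of one of the charts, and use the notation of its segment. The points of $\cC$ above the corners of $\sigma$, with their reduced structure, form a copy of $Y$. At each of them $\cC$ is regular with strict normal crossings. The special fibre has one branch there above $E_{\lambda_-}$ and one above $E_{\lambda_+}$, an infinite endpoint being omitted, and no others.

In particular, $\cC$ is a regular SNC model of $C$.
\end{prop}
\begin{proof}
Write $T=T_\sigma$ and $\fn=\fn_\sigma$. Every other term of $f$ is $a_i\phi^i$ times a unit of $A$ times a positive monomial. Hence
\[y^2=f=U\,t^c\phi^i,\qquad\text{where $U\in T^\times$ has residue $\ac a_i$.}\]
Let $G\subset K(C)^\times$ be the group generated by $U,t,\phi,y$. Taking values under extensions of the $v_\lambda$, $\lambda\in\sigma$, gives a surjection $G\to M$. Each element of $G$ is a power of $U$ times a monomial times $1$ or $y$. So the kernel $G_0$ is generated by $U$ if $p/\gamma=1$, and by the square root $z=y/(t^{c/2}\phi^{i/2})$ of $U$ if $p/\gamma=2$. Accordingly $T'=T[G_0]$ is $T$ or $T\oplus Tz$. In both cases $\Spec T'/\fn T'=Y$.

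Lift the basis \eqref{eq:basis} to $\xi,\eta\in G$ and put $S=T'[\xi,\eta]$. Its fraction field contains $G$, so it is $K(C)$. Up to powers of $U$, the squares $\xi^2$ and $\eta^2$ are positive monomials. So $S$ is finite over $T$, and $\xi,\eta$ lie in all its maximal ideals. Conversely, every positive monomial is an element of $G_0$ times a non-empty product of copies of $\xi$ and $\eta$. Thus $\fn S\subseteq(\xi,\eta)$, and $S/(\xi,\eta)$ is a quotient of the product of fields $T'/\fn T'$. By lying over, no factor is lost. Therefore
\[\Spec S/(\xi,\eta)=Y,\]
and $\xi,\eta$ generate each maximal ideal of $S$ locally.

By Lemma \ref{lem:points}(b), the local rings of $\cC$ above the corners are the localisations of the integral closure of $S$ at its maximal ideals. They have dimension $2$, so the maximal ideals of $S$ have height at least $2$. Hence $S$ is regular. It is therefore integrally closed, and its localisations are these local rings of $\cC$.

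As $t$ is a positive monomial, $\pi$ is a unit times a monomial in $\xi,\eta$. The values of $X_{\lambda_-}$ and $X_{\lambda_+}^{-1}$ span the same cone as the basis \eqref{eq:basis}. So, up to units and after renaming, these two functions are positive powers of $\xi$ and $\eta$ respectively. In particular $X_{\lambda_-}$ is generically a unit on the branch $\eta=0$. If $\lambda_-=-\infty$, then $X_{\lambda_-}=t$, and the branch is not in the special fibre. If $\lambda_-$ is finite, the value of $\xi$ vanishes at $\lambda_-$ and that of $t$ does not, so $\eta\mid t$. The branch is then in the special fibre, and must lie above $E_{\lambda_-}$. The same argument applies to $\xi=0$ and $\lambda_+$.
\end{proof}

\subsection{Components}
For $\lambda\in\Lambda$ let $\Gamma_\lambda$ be the reduced preimage of $E_\lambda$ in $\cC$. If $\mu$ is finite, $\Gamma_\mu$ denotes the corresponding curve of the previous chart. By Proposition \ref{prop:regular}, $\Gamma_\lambda$ is a regular projective curve over $\kappa$, so it is determined by its ring of rational functions. By Lemma \ref{lem:B} the valuation of $E_\lambda$ is $v_\lambda$, with value group $\frac1e\Z$ and residue field $\kappa(X)$. Adjoining $\sqrt f$ is ramified if and only if $ev_\lambda(f)$ is odd. So the multiplicity and the ring of rational functions of $\Gamma_\lambda$ are
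\begin{equation}\label{eq:comp}
\begin{array}{lll}
2e,\quad&\kappa(X)&\text{if $ev_\lambda(f)$ is odd,}\\[2pt]
e,&\kappa(X)[z]/(z^2-\red_\lambda f)\quad&\text{if $ev_\lambda(f)$ is even.}
\end{array}
\end{equation}

\begin{lem}\label{lem:chain}
The curves $\Gamma_\lambda$ with $\lambda$ inside a given segment form the product of $Y$ with the chain of the segment. It meets the curve at the endpoint $\varsigma=qa$ in $Y\times\{0\}$. If $a'$ is finite, it meets the curve at the other endpoint in $Y\times\{\infty\}$.
\end{lem}
\begin{proof}
Let $\lambda$ be the point $\varsigma=n_j/d_j$. By \eqref{eq:comp}, the multiplicity of $\Gamma_\lambda$ is the index of $\Z$ in the group of values of $M$ at $\lambda$. By \eqref{eq:M} this is $qd_j$.

Write $t^c\phi^i=\tau^{ev_\lambda(f)}X^m$, so that $\red_\lambda f=\ac(a_i)X^m$. The pairs $t,\phi$ and $\tau,X$ are bases of the same group. So $ev_\lambda(f)$ and $m$ are both even if and only if $p/\gamma=2$. If $p/\gamma=1$, then \eqref{eq:comp} gives a rational function field over $\kappa$. If $p/\gamma=2$, it gives $\kappa(X)[z]/(z^2-\ac a_i)$, with $z=y/(t^{c/2}\phi^{i/2})$. In both cases $\Gamma_\lambda\simeq\PP^1_Y$. By Proposition \ref{prop:regular} consecutive curves meet in a copy of $Y$. These identifications are compatible, because the same function $z$ is used along the whole segment.
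\end{proof}

\section{Main result}\label{sec:main}

Let $k$ be any field of characteristic not $2$. For $v\in\Sigma$, take the chart $(A,t,\phi_v,\mu)$ to which it belongs. Write $t_v$, $\epsilon_v$, $k_v$, $\ac_v$ for its $t$, $\epsilon$, $\kappa$, $\ac$. Put $f_v=[k_v:k]$ and $g|_v=g|_{\lambda_v}$. Then $d_v=\epsilon_vf_v$, and Definition \ref{defn:quantities} applies with these values of $\epsilon_v$ and $f_v$. Its $b_v,e_v,\ell_v$ are the $b,e,\ell$ of \S\ref{sec:charts} for $\lambda=\lambda_v$.

These data can be computed from the centres alone. The maximal cluster has $t_v=\pi$, $\epsilon_v=1$ and $k_v=k$. An heir has the same chart as its parent. For any other child $w$ of $v$, Proposition \ref{prop:step} gives
\begin{equation}\label{eq:recursion}
t_w=\phi_v^{\ell}t_v^{\ell'},\qquad\epsilon_w=e_v,\qquad k_w=k_v[X]/(\phi_w|_v),\qquad\ac_wg=\red_{\lambda_v}g\bmod\phi_w|_v .
\end{equation}

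\begin{defn}
Let $v\in\Sigma$. For $w<v$ put $P_w=X$ if $w$ is the heir of $v$, and $P_w=\phi_w|_v$ otherwise. Let $f'_v$ be the product of the $\phi_w$ over the non-proper children $w$ other than the heir. Equivalently, $\phi_v^{2-p_v^0}f'_v=\prod(x-r)$, over the $r\in\fs_v$ lying in no proper child. Put
\[\beta_v=\ac_v\Big(c_f\prod_{r\in\fR\setminus\fs_v}(x-r)\bmod\phi_v\Big),\qquad
\bar f_v=\beta_v\cdot f'_v|_v,\qquad
\tilde f_v=\bar f_v\,X^{\delta_vc_v^0}\prod_{w\in\tilde v}P_w,\]
\[W_v=\Spec k_v[X]/(\bar f_v),\qquad Y_v=\Spec k_v[z]/(z^{p_v/\gamma_v}-\beta_v).\]
If $v$ is degree-minimal, put also
\[\beta_v^0=\ac_v\big(f/\phi_v^{2-p_v^0}\bmod\phi_v\big),\qquad Y_v^0=\Spec k_v[z]/(z^{p_v^0/\gamma_v^0}-\beta_v^0).\]
\end{defn}

Below, the genus of an integral regular projective curve is its arithmetic genus over its field of constants.

\begin{thm}[Muselli]\label{thm:main}
The scheme $\cC$ of Definition \ref{defn:model} is a regular SNC model of $C$. Its special fibre is made of the following pieces, for $v\in\Sigma$.
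\begin{enumerate}[label=(\arabic*),leftmargin=1cm]
\item A regular curve $\Gamma_v$ of multiplicity $m_v$, with ring of rational functions
\[k_v(X)[z]/(z^{n_v}-\tilde f_v).\]
If $n_v=2$, $u_v=0$ and $\tilde f_v$ is a square in $k_v$, it consists of two disjoint copies of $\PP^1_{k_v}$. Otherwise it is irreducible of genus $g(v)$.
\item If $n_v=1$: the open-ended lines $W_v\times_k\PP^1_k$, of multiplicity $e_v$, meeting $\Gamma_v$ in $W_v\times\{0\}$.
\item If $v<w$: the chains $Y_v\times_k\PP^1\big(\epsilon_v\gamma_v,s_v,s_v-\frac{p_v}2(\lambda_v-\frac{d_v}{d_w}\lambda_w)\big)$, meeting $\Gamma_v$ in $Y_v\times\{0\}$ and $\Gamma_w$ in $Y_v\times\{\infty\}$.
\item If $\delta_v=1$: the open-ended chains $Y_v^0\times_k\PP^1(\epsilon_v\gamma_v^0,-s_v^0)$, meeting $\Gamma_v$ in $Y_v^0\times\{0\}$.
\item If $v$ is maximal: the open-ended chains $Y_v\times_k\PP^1(\epsilon_v\gamma_v,s_v)$, meeting $\Gamma_v$ in $Y_v\times\{0\}$.
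\end{enumerate}
Whenever one of the attaching schemes in (3)--(5) lies on a reducible $\Gamma_v$ or $\Gamma_w$, it consists of two points, one on each component.
\end{thm}
\begin{proof}
The first assertion is Proposition \ref{prop:regular}. Put $\Gamma_v=\Gamma_{\lambda_v}$, taken in the chart of $v$. All other components, and all intersections, come from segments as in Lemma \ref{lem:chain}. Charts whose domain misses $\fR$ contribute none. Every other segment is of one of three kinds: the only segment in the chart of a non-proper child that is not an heir; the segment just below some $\lambda_v$; or the segment above $\lambda_v$ for a degree-minimal $v$. It remains to compute the invariants.

(1) Factor $f$ as $c_f\prod_{r\notin\fs_v}(x-r)$ times the polynomials $\prod_{r\in\fs_w}(x-r)$ for $w<v$. The first factor has $0$ as its only dominant index at $\lambda_v$, so its residual polynomial is $\beta_v$. That of the heir is $1$, by \eqref{eq:deg}. By Proposition \ref{prop:step}, that of any other child $w$ is $P_w^{|\fs_w|/d_w}$, and the $P_w$ are distinct, monic and irreducible. So \eqref{eq:red} becomes
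\begin{equation}\label{eq:redf}
\red_{\lambda_v}f=X^{i^0/b_v-\ell_v\epsilon_v\nu_v}\;\bar f_v\prod_wP_w^{\,i_w},
\end{equation}
where $w$ runs over the proper children other than the heir. By \eqref{eq:heir}, $i^0=2-p_v^0$ if $\delta_v=1$, and otherwise $i^0=i_w$ for the heir $w$. By \eqref{eq:deg}, $\deg\bar f_v=N_v$. Also $\deg P_w=f_w/f_v$ for each proper child. Hence $\tilde f_v$ is squarefree of degree $u_v$.

The multiplicity, and the whole case $n_v=1$, follow from \eqref{eq:comp}. Let $n_v=2$, and consider the number whose parity decides whether $w\in\tilde v$. If $w$ is the heir, it is the exponent of $X$ in \eqref{eq:redf}. If not, then $d_w=b_vd_vf_w/f_v$ and $\epsilon_w=e_v$, so it is $i_w-\ell_ve_v\nu_v\equiv i_w\bmod2$. If $\delta_v=1$, the exponent of $X$ has the parity of $c_v^0$. So $\red_{\lambda_v}f$ is $\tilde f_v$ times a square, and \eqref{eq:comp} gives the ring of functions. If $u_v>0$, the regular projective curve $z^2=\tilde f_v$ is irreducible of genus $\lfloor(u_v-1)/2\rfloor$. If $u_v=0$, it is a projective line over $k_v[z]/(z^2-\tilde f_v)$.

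(2) Let $w<v$ be non-proper and not the heir. Its chart has $\phi=\phi_w$, $\epsilon=e_v$, $\kappa=k_v[X]/(P_w)$, and $\mu=v(\phi_w)$ by Lemma \ref{lem:val}(i). On its only segment $i=1$, so $q=e_v$ and $Y=\Spec\kappa$. By (C3) and Lemma \ref{lem:basic}(ii), $f$ is a unit times $t^c\phi_w$. Applying $v$ gives $e_v\nu_v=c+\epsilon\mu$. So $qa=\frac12(c-\epsilon\mu)$ is an integer if $n_v=2$, and then the chain has no lines. If $n_v=1$, then $qa\in\frac12+\Z$, and the chain is one line of multiplicity $e_v$. As $w$ varies, the schemes $\Spec\kappa$ make up $W_v$.

(3), (5) On the segment just below $\lambda_v$ we have $i=i_v$ and $c=\epsilon_v(\nu_v-i_v\lambda_v)$. So $p=p_v$, $\gamma=\gamma_v$ and $s(\lambda)=s_v-\frac{p_v}2(\lambda_v-\lambda)$. Moreover $\ac a_i$ is the leading coefficient of \eqref{eq:redf}, which is $\beta_v$. So $Y=Y_v$. If $v$ is maximal, the lower endpoint is $-\infty$. If $v<w$, it is $\lambda_w$ when $v$ is the heir of $w$, and $\mu$ otherwise. In both cases it equals $d_v\lambda_w/d_w$, and the curve there is $\Gamma_w$.

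(4) On the segment above $\lambda_v$ we have $i=2-p_v^0$. So $p=p_v^0$, $\gamma=\gamma_v^0$, $s(\lambda_v)=s_v^0$ and $\ac a_i=\beta_v^0$. As this is the last segment, $a=-s_v^0$.

Finally, an attaching scheme on $\Gamma_v$ has at most two points, and it is the full preimage of a non-empty subset of $E_{\lambda_v}$. If $\Gamma_v$ is reducible, each of its two disjoint components surjects onto $E_{\lambda_v}$, so each contains one of these points. The same holds for $\Gamma_w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
If $k$ is algebraically closed, then $f_v=1$, $\epsilon_v=d_v$, and regular curves are smooth. The schemes $W_v$, $Y_v$, $Y_v^0$ consist of $N_v$, $p_v/\gamma_v$, $p_v^0/\gamma_v^0$ points. Since $\Sigma$ is a tree, the last assertion of Theorem \ref{thm:main} lets us assign the signs one cluster at a time, starting from the maximal one.
\end{proof}

\begin{rem}\label{rem:compare}
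We compare our statements with those in \S1.2 and \S6 of the arXiv version of \cite{Mus}.
\begin{enumerate}[label=(\roman*),leftmargin=1cm]
\item There the roots of $f$ are assumed to have positive valuation, which we did not need. Definition \ref{defn:centres} allows the same choices of centres. The recursion \eqref{eq:recursion} shows that $t_v$, $k_v$, $\ac_v$ are the $\pi_{m-1}$, $k_m$, $H_{m-1,\bullet}$ attached there to the cluster chain of $v$, and $g|_v$ has the same meaning. Our $W_v$ is called $X_v$.
\item The introduction of \cite{Mus} defines $\nu_v$ and $\lambda_v$ by closed formulas, which agree with ours. By Lemma \ref{lem:val}(i), $\nu_v-v_K(c_f)$ is the sum over $r\in\fR$ of the level of the smallest discoid containing $D_v$ and $r$. Next, let $g$ be monic irreducible of degree at most $d_v$. Then $\min_{r\in\fs_v}v_K(g(r))\le\lambda_v\deg g/d_v$, since otherwise a smaller discoid of degree at most $d_v$ would contain $\fs_v$. If the roots have positive valuation, then $\lambda_v>0$. So the largest of these minima is $\lambda_v$, attained at $g=\phi_v$.
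\item We have corrected two slips in the general statement; neither affects Theorem \ref{thm:intro}. First, the factor of $\tilde f_v$ for the heir is printed as $\phi_w|_v$, which equals $1$; by \eqref{eq:redf} it must be read as $X$. Second, the denominator of the term $N_v$ of $u_v$ is printed as $e_v$, instead of $b_vd_v=e_vf_v$. For an example, let $a\in\Z_p^\times$ be a non-square, $\phi=x^2-ap^2$ and $f=\phi^3-p^8\phi$ over $\Q_p$. The cluster $D(\phi,4)$ gives the genus $1$ curve $z^2=X^3-X$ over $\mathbb F_{p^2}$. Here $u_v=3$, whereas the denominator $e_v$ would give $u_v=5$ and genus $2$.
\end{enumerate}
\end{rem}

\end{document}
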